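\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Local time-reparametrization invariance and the exact long-time
generating functional of finite-dimensional spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generating functional for the slow correlations and responses
of a finite-dimensional spin glass is invariant, to leading order in the volume,
under time reparametrizations that vary from place to place. No separation of
time scales is assumed. The sources must include a slow random field, whose
amplitude may vanish in the long-time limit. The result holds for heat-bath
dynamics at every positive temperature, sample by sample, for the
Edwards-Anderson model and for Gaussian couplings of any range with summable
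variances. The invariant functional is that of a system in instantaneous
equilibrium, and the error is bounded explicitly and uniformly in the volume. We
also prove that smooth local reparametrizations of the unperturbed aging history
have vanishing action per spin.
\end{abstract}

\maketitle

A spin glass quenched to low temperature relaxes on time scales that grow with
its age. In mean-field theory the equations for this slow relaxation do not fix
the clock. If the correlation $C$ and the response $R$ solve them, then so do
\begin{equation}
C(h(t),h(t')),\qquad \dot h(t')\,R(h(t),h(t'))
\label{eq:rpg}
\end{equation}
for any increasing $h$ \cite{MF}. The resulting softness is central to the
relation between aging and the Parisi solution \cite{Kurchan}, and it has been
used to explain how Monte Carlo algorithms accelerate glassy
relaxation \cite{Ghimenti}.

Chamon, Kennett, Castillo and Cugliandolo \cite{CKCC} argued that the symmetry
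belongs to the whole disorder-averaged generating functional, also in
short-range models. Their renormalization group argument assumes that short and
long time scales separate. They conjectured that space-dependent
reparametrizations are the associated Goldstone modes, and a theory of dynamical
heterogeneities was built on this conjecture \cite{hetero}. Castillo
\cite{Castillo} worked out the flow for Langevin dynamics and found an invariant
fixed point. For $p$-spin models, Mavimbela and Castillo \cite{MC} found three
families of stable fixed points, depending on the dimensions assigned to the
fields, and only one family is invariant. These derivations concern uniform
reparametrizations and the disorder average, and they do not bound the terms
that are discarded.

Here we obtain three stronger results for classical models in finite dimension.
i) The long-time generating functional is invariant under {\it local}
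reparametrizations $t\to h(\vec x,t)$, for individual samples, with no
assumption about how the system relaxes. ii) The invariant functional is given
by an explicit equilibrium expression, with an error bound that is uniform in
the volume. iii) Local reparametrizations of the aging history have vanishing
action per spin. All three statements are made in the presence of a slow random
field, which is the source for the product of two response fields. Its amplitude
can be sent to zero together with the inverse time scale.

The proof has three steps. First we show that every fluctuation of finite action
per spin is in local equilibrium. This makes quantitative the absence of
metastable states of higher free energy density in finite dimension
\cite{Holley,FMPP}, and it adapts the exponential estimates used for
hydrodynamic limits \cite{KOV}. Next we record, block by block, the histories
that dominate the generating functional. Finally we replay them with different
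clocks, using a weak feedback field. The feedback is the integral controller of
control theory \cite{control}, and it works because the free energy is convex.
Slowly varying random perturbations were used earlier to probe glassy dynamics
in Refs.~\cite{slow}.

We consider $N$ spins $\sigma_i\in[-1,1]$ with energy
\begin{equation}
H_\eta=H_0-\sum_i\eta_i\sigma_i,\qquad
H_0=-\tfrac12\sum_{ij}J_{ij}\sigma_i\sigma_j .
\end{equation}
The matrix $J$ is symmetric with zero diagonal, and the temperature is absorbed
in $J$ and $\eta$. Self-interactions and static fields are contained in
arbitrary single-spin probability measures $\nu_i$, so both Ising and bounded
soft spins are included. The Gibbs measure is $\pi_\eta\propto e^{-H_\eta}\nu$,
with $\nu=\prod_i\nu_i$, and its magnetizations are $m_i(\eta)$. Each spin is
redrawn at unit rate from its conditional Gibbs law in the current field. The
generator ${\cal L}_\eta$ is symmetric with respect to $\pi_\eta$, and
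$-\pi_\eta(g{\cal L}_\eta g)=\sum_i\pi_\eta(\Var_i g)$, where $\Var_i$ is the
variance given all spins but $\sigma_i$. We fix $\Lambda\ge1$ such that
$|H_0|\le\Lambda N$ and the initial law has density at most $e^{\Lambda N}$ with
respect to $\nu$. For Ising spins any initial configuration is allowed.

Each site carries a {\it clock} $h_i(t)$. This is a Lipschitz function that goes
from $h_i(0)=0$ to $1$ in a finite time and then stays there, with
$0\le\dot h_i\le1/\tau$. The long-time limit is $\tau\to\infty$. There is no
lower bound on $\dot h_i$, so any waiting time and any stretching of time are
permitted. The history $S_i$ of a spin, as a function of its proper time
$u=h_i(t)$, is defined by
\begin{equation}
S_i(h_i(t))=\int_0^t\sigma_i(t')\,dh_i(t').
\end{equation}

The sources are three smooth kernels $A,\rho,\gamma$ on $[0,1]^2$ and an
amplitude $0<\Delta\le\Lambda$. The kernel $\rho(u,v)$ vanishes for $v\ge u$,
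and $\gamma$ is symmetric with $1+\gamma>0$ as an operator. Let $\phi_i$ be
independent centered Gaussian processes with $\phi_i(0)=0$ and
$\langle\dot\phi_i(u)\dot\phi_i(v)\rangle=\delta(u-v)+\gamma(u,v)$. We apply the
fields $\eta_i(t)=\Delta\,(\phi_i+r_i)(h_i(t))$, where
$r_i(u)=\int\rho(u,v)\,dS_i(v)$, and define
\begin{equation}
Z[h]=\Big\langle\exp\sum_i\iint A(u,v)\,dS_i(u)\,dS_i(v)\Big\rangle .
\label{eq:Z}
\end{equation}
In a path integral $\eta$ multiplies the response field $\hat\sigma$. Thus $A$,
$\rho$ and the covariance of $\phi$ are the sources for the local two-time
fields $\sigma\sigma$, $\hat\sigma\sigma$ and $\hat\sigma\hat\sigma$. Written in
physical time, they carry one factor $\dot h_i$ for each $\sigma_i$ and none for
$\hat\sigma_i$. This is the transformation dual to Eq.~(\ref{eq:rpg}).
Reparametrization invariance is therefore the statement that $Z[h]$ does not
depend on $h$.

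It is convenient to treat a larger class of sources. Let $W_i$ be independent
standard Brownian motions, let the spins evolve in the fields
$\eta_i(t)=\Delta W_i(h_i(t))$, and set
\begin{equation}
Z[h]=\E\,e^{F},\qquad F=\sum_i\Psi_i(W_i,S_i).
\label{eq:Zgen}
\end{equation}
Write $\|f\|^2=f(1)^2+\int_0^1f^2$. We require, for some $G\ge1$, that
$|\Psi_i(0,0)|\le G$ and
\begin{align}
&|\Psi_i(w,S)-\Psi_i(w',S')|\nonumber\\
&\quad\le G(1+\|w\|+\|w'\|)(\|w-w'\|+\|S-S'\|),\label{eq:lip}\\
&\E\exp\big[(1+G^{-1})\sup_S\Psi_i(W_i,S)\big]\le e^G ,\label{eq:mom}
\end{align}
where $S,S'$ range over $1$-Lipschitz functions vanishing at $0$. By Girsanov's
theorem and the formula for the density of one Gaussian measure with respect to
another, Eq.~(\ref{eq:Z}) is the case
\begin{align*}
\Psi={}&\iint A\,dS\,dS+\int\dot r\,dw-\tfrac12\int\dot r^2\\
&+\tfrac12\iint M\,d(w-r)\,d(w-r)-\tfrac12\ln\det(1+\gamma),
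\end{align*}
with $M=\gamma(1+\gamma)^{-1}$. After integration by parts this is a quadratic
polynomial in $(w,S)$, continuous in $\|\cdot\|$, which gives (\ref{eq:lip}).
Condition (\ref{eq:mom}) holds for large $G$, because $M$ is of trace class with
largest eigenvalue below $1$. Smooth linear sources can be included in the same
way.

We shall compare $Z[h]$ with the clock-independent functional
\begin{equation}
Z_{\rm eq}=\E\exp\sum_i\Psi_i\Big(W_i,\int_0^{\,\cdot}m_i(\Delta W(u))\,du\Big),
\label{eq:Zeq}
\end{equation}
in which each spin is replaced by its equilibrium magnetization in the
instantaneous field.

The geometry enters through a partition of the sites into blocks $B$. Put
$h_B=\max_{i\in B}h_i$. For $i\in B$ let
$y_i(\sigma)=\sum_{j\notin B}J_{ij}\sigma_j$, and let
$|y_B|_1=\sum_{i\in B}|y_i|$. Given $\eps\ge\tau^{-1/5}$, we call the partition
{\it $\eps$-good} if
\begin{gather}
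|B|+\sum_{i,j\in B}|J_{ij}|\le\tfrac14\ln\tau\quad\text{for all }B,
\label{eq:a}\\
\int\max_{i,j\in B}|\dot h_i-\dot h_j|\,dt\le\eps^2\quad\text{for all }B,
\label{eq:b}\\
\sup_\sigma\sum_B|y_B|_1\le\eps N,\quad
\int\sup_\sigma\sum_B\dot h_B|y_B|_1\,dt\le\eps N .
\label{eq:c}
\end{gather}
These conditions involve only the couplings and the clocks. From now on $c$
denotes constants that depend only on $\Lambda$ and $G$. Our main result is that
{\it if an $\eps$-good partition exists, then}
\begin{equation}
\frac1N\,\big|\ln Z[h]-\ln Z_{\rm eq}\big|
\le c\,\Big(\frac{\eps}{\Delta}\Big)^{1/3}.
\label{eq:main}
\end{equation}

For example, take the Edwards-Anderson model in a box of $\mathbb Z^d$, with any
nearest-neighbor couplings that obey $\sum J_{ij}^2\le\Lambda N$. Let the clocks
vary on a length $\ell\ge1$, in the sense that
\begin{equation}
\int|\dot h_i-\dot h_j|\,dt\le1/\ell\quad\text{for neighbors }i,j .
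\label{eq:ell}
\end{equation}
We check after the proof that for $\ln\tau\ge8$ one can take
\begin{equation}
\eps=c_d\big[(\ln\tau)^{-1/(d+1)}+\ell^{-1/(d+2)}\big],
\label{eq:EA}
\end{equation}
where $c_d$ depends on $d$ and $\Lambda$. Hence $N^{-1}\ln Z[h]$ becomes
independent of the clocks as $\tau,\ell\to\infty$, provided $\Delta\gg\eps$. The
limits of large $N$, $\tau$ and $\ell$ can be taken in any order. In particular,
neighboring clocks may differ by a time $\tau/\ell$ that is much longer than the
microscopic one. Uniform reparametrizations are the case $\ell=\infty$.

We use two standard facts. Let $\Pi$ collect the initial configuration and the
random times and numbers used in the updates. Given $\Pi$, the spins are a
causal function of the fields. Let $P$ be the product law of $(\Pi,W)$. The
{\it action} of another law $Q$ is the relative entropy
$I(Q)=\E_Q\ln(dQ/dP)$. The first fact is the variational principle
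\begin{equation}
\E_Q\,\Phi\le I(Q)+\ln\E_P\,e^{\Phi},
\label{eq:gibbs}
\end{equation}
with equality for $Q\propto e^\Phi P$.

For the second fact, suppose that the information available at time $t$ includes
$\Pi$ and the $W_i(u)$ with $i\in B$ and $u\le h_B(t)$. Consider representations
\begin{equation}
W_i(u)=\xi_i(u)+\int_0^ub_i(v)\,dv .
\label{eq:drift}
\end{equation}
Here $b_i(h_B(t))$ is known at time $t$, and $\xi$ is a standard Brownian motion
whose increments beyond the $h_B(t)$ are independent of that information. Every
$Q$ of finite action has such a representation with
$\frac12\E\int|b|^2\le I(Q)$. Conversely, if $W$ has such a representation and
$\Pi$ has its original law, then the law $Q$ of $(\Pi,W)$ obeys
$I(Q)\le\frac12\E\int|b|^2$. These are F\"ollmer's entropy formulas
\cite{Follmer}, applied conditionally on $\Pi$ to the independent Gaussian
martingales $W_i(h_B(t))$.

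i) {\it Local equilibrium} - Let $t_B(u)$ be the first time at which $h_B=u$,
and put $s_i(u)=\sigma_i(t_B(u))$ for $i\in B$. Condition (\ref{eq:b}) gives
$\int|\dot h_B-\dot h_i|\,dt\le\eps^2$, and therefore
\begin{equation}
0\le h_B-h_i\le\eps^2,\qquad\Big|S_i(u)-\int_0^us_i\Big|\le2\eps^2 .
\label{eq:lag}
\end{equation}
Let $p_B(x)$ be the logarithm of the partition function of the isolated block in
a field $x\in\mathbb R^B$. It is convex, and $|\partial_ip_B|\le1$. We measure
the distance of a pair of block histories $(w,s)$ from equilibrium by
\begin{equation}
D_B(w,s)=\sup_{u,\zeta}\int_0^u\!\big[\zeta\cdot s-p_B(\Delta w+\zeta)
+p_B(\Delta w)\big]dv .
\label{eq:D}
\end{equation}
The supremum is over $u\le1$ and over paths $\zeta$ in $\mathbb R^B$ with
$\zeta(0)=0$ and $|\dot\zeta_i|\le\Lambda$. The aim of this step is to show that
\begin{equation}
I(Q)\le cN\ \Longrightarrow\ \E_Q\sum_BD_B(W,s)\le cN\eps .
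\label{eq:LE}
\end{equation}

Denote by $\langle\cdot\rangle_B$ the Gibbs average over block $B$ in the field
$\eta(t)$, with the other spins fixed. The corresponding magnetizations are
$\mu_B=\nabla p_B(z_B)$, where $z=\eta+y(\sigma)$. We first show that the
following quantities are small:
\[
X_i(u)=\int_{h_B(t)<u}(\sigma_i-\mu_i)\,dh_B(t),\qquad i\in B .
\]

By (\ref{eq:a}), the density of $\langle\cdot\rangle_B$ with respect to the
product measure in the same fields varies by at most a factor $\tau^{1/4}$. A
product measure obeys $\Var g\le\sum_i\langle\Var_ig\rangle$. The variance and
each term on the right are infima of integrals of squares, so they can be
compared between the two measures \cite{HS}. For all fields, this gives
\begin{equation}
\Var_Bg\le\tau^{1/4}\sum_{i\in B}\langle\Var_ig\rangle_B .
\label{eq:gap}
\end{equation}

Let $n=\lceil\tau^{1/4}\rceil$. Choose signs $\alpha_i$ and levels
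$u_i\in\{1/n,\dots,1\}$, and set $V=\sum_BV_B$ with
\[
V_B=\tau^{1/4}\,\dot h_B\sum_{i\in B}\alpha_i\,
{\bf 1}_{\{h_B<u_i\}}(\sigma_i-\mu_i).
\]
Then $\int V dt=\tau^{1/4}\sum_i\alpha_iX_i(u_i)$. We have
$\langle V_B\rangle_B=0$ and $|V_B|\le v_B\equiv2\tau^{1/4}|B|\dot h_B$. The
Cauchy-Schwarz inequality and (\ref{eq:gap}) yield
\begin{align*}
\langle V_Bg^2\rangle_B&\le2v_B\big(\langle g^2\rangle_B\Var_Bg\big)^{1/2}\\
&\le\sum_{i\in B}\langle\Var_ig\rangle_B
+\tau^{1/4}v_B^2\langle g^2\rangle_B .
\end{align*}
Averaging over the other spins and summing over blocks, we find
\begin{equation}
\pi_\eta\big(g({\cal L}_\eta+V)g\big)\le\lambda(t)\,\pi_\eta(g^2),
\label{eq:eig}
\end{equation}
with $\lambda=\tau^{1/4}\sum_Bv_B^2$. Since $\int\dot h_B^2\,dt\le1/\tau$ and
$|B|\le\tau^{1/4}$, we have $\int\lambda\,dt\le4N$.

For a given field history, let $f_t$ be the density with respect to $\nu$ of the
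law of $\sigma(t)$ weighted by $\exp\int_0^tV$. By detailed balance it solves
$\partial_tf=e^{-H_\eta}({\cal L}_\eta+V)(e^{H_\eta}f)$. Consider
$Y_t=\int f_t^2\,e^{H_{\eta(t)}}d\nu$. Under $P$, It\^o's formula and
(\ref{eq:eig}) bound its drift by
\[
\Big(2\lambda+\tfrac12\Delta^2\sum_i\dot h_i\Big)Y_t .
\]
After division by the exponential of the integrated rate, $Y_t$ is thus a
nonnegative local supermartingale. Since $Y_0\le e^{2\Lambda N}$, we obtain
$\E_PY_t\le e^{cN}$ at all times. We also have
$\E_P\int e^{-H_{\eta(t)}}d\nu\le e^{\Lambda N+\Delta^2N/2}$. Taking $t$ after
all clocks have stopped, we get
\[
\E_P\,e^{\int Vdt}=\E_P\!\int\! f_t\,d\nu
\le\Big(\E_PY_t\;\E_P\!\int\! e^{-H_\eta}d\nu\Big)^{1/2}\le e^{cN}.
\]
Now sum over the $(2n)^N$ choices of signs and levels, and apply
(\ref{eq:gibbs}). Since $|\dot X_i|\le2$,
\begin{equation}
\E_Q\sum_i\sup_u|X_i|\le\frac{I(Q)+cN+N\ln2n}{\tau^{1/4}}+\frac{2N}n .
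\label{eq:X}
\end{equation}
For $I(Q)\le cN$ this is at most $cN\tau^{-1/5}\le cN\eps$.

To pass to $D_B$, define
\[
\Gamma_B(x,z)=p_B(x)-p_B(z)-(x-z)\cdot\nabla p_B(z),
\]
so that $0\le\Gamma_B\le2|x-z|_1$. Convexity gives, for every $\zeta$,
\begin{equation}
\zeta\cdot\nabla p_B(z)-p_B(x+\zeta)+p_B(x)\le\Gamma_B(x,z).
\label{eq:convex}
\end{equation}
Insert $s=\mu+\dot X$ in (\ref{eq:D}), and integrate the term
$\zeta\cdot\dot X$ by parts. For any path $w$ the result is
\begin{equation}
D_B(w,s)\le2\Lambda\sum_{i\in B}\sup_u|X_i|
+\int\Gamma_B\big(\Delta w(h_B),z_B\big)\,dh_B .
\label{eq:Dbound}
\end{equation}
For $w=W$ the two arguments of $\Gamma_B$ differ by
$\Delta[W_i(h_B)-W_i(h_i)]-y_i$. By (\ref{eq:drift}) and (\ref{eq:lag}), the
increment of $W_i$ has mean absolute value at most
$\eps[1+(\E_Q\int b_i^2)^{1/2}]$, and these bounds add up to at most $cN\eps$.
The terms $y_i$ contribute at most $2N\eps$, by (\ref{eq:c}). This proves
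(\ref{eq:LE}).

We regard $Z_{\rm eq}$ as the functional of a second system. Its time is $u$
itself for all blocks, it has no noise $\Pi$, and its history is
$s(u)=m(\Delta W(u))$. Since $m_B(x)=\pi_x[\nabla p_B(x_B+y_B)]$,
Eqs.~(\ref{eq:convex}) and (\ref{eq:c}) give $\sum_BD_B\le2N\eps$ for every $W$.
Thus (\ref{eq:LE}) holds for both systems.

ii) {\it Recording the dominant histories} - Let $Z$ be the functional of either
system. Condition (\ref{eq:mom}) bounds $Z$ from above, and Jensen's inequality
with (\ref{eq:lip}) bounds it from below. Together they give
\begin{equation}
|\ln Z|\le c_0N ,
\label{eq:apriori}
\end{equation}
where $c_0$ depends only on $G$. In particular (\ref{eq:main}) is trivial when
$\eps>\Delta$, so we assume $\eps\le\Delta$.

Take $Q=e^FP/Z$, for which $\ln Z=\E_QF-I(Q)$. Applying (\ref{eq:gibbs}) to
$\Phi=(1+G^{-1})F$ and using (\ref{eq:mom}), we find
$G^{-1}I(Q)\le GN-(1+G^{-1})\ln Z$. Hence $I(Q)\le cN$, and both
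(\ref{eq:drift}) and (\ref{eq:LE}) apply.

For each block $B$, draw an independent copy of the whole process with law $Q$.
Keep from that copy only the components in $B$ of $W$, $s$, $\xi$ and $b$, and
write $w$ for the recorded $W$. We call this the {\it record} of $B$. Its past
at proper time $u$ is the information available in that copy at time $t_B(u)$.
Expectations of sums over blocks are the same for the records as for $Q$. Since
$\sum_i\E\|w_i\|^2\le cN$ by (\ref{eq:drift}), Eqs.~(\ref{eq:lip}) and
(\ref{eq:lag}) give
\begin{gather}
\sum_i\E\Big[\Psi_i\big(w_i,\textstyle\int s_i\big)-\tfrac12\int b_i^2\Big]
\ge\ln Z-cN\eps^2,\label{eq:rec1}\\
\E\int|b|^2\le cN,\qquad\E\sum_BD_B(w,s)\le cN\eps .\label{eq:rec2}
\end{gather}
Because the records are independent, they can be read at unrelated speeds
without violating causality.

iii) {\it Replay with other clocks} - Let $Z'$ be the functional of the other
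system, whose variables we mark with primes. We run that system with fresh noise
$\Pi'$ and drive it with
\begin{equation}
W'_i=w_i+\frac\kappa\Delta\,e_i,\qquad e_i(u)=\int_0^u(s_i-s_i')\,dv ,
\label{eq:feedback}
\end{equation}
where $0<\kappa\le\Delta/2$. The added field $\kappa e_i$ is proportional to the
accumulated difference between the record and the replay.

This prescription defines a causal process. In the dynamical system the field at
time $t$ involves $W_i'(h_i(t))$ with $h_i\le h_B$, so the process is
constructed one update at a time. In the equilibrium system
Eq.~(\ref{eq:feedback}) is the differential equation
$\dot e=s-m(\Delta w+\kappa e)$, whose right side is Lipschitz in $e$. In both
cases, let the information at a given time consist of $\Pi'$ and the past of
each record up to the current proper time of its block. Then $W'$ has the form
(\ref{eq:drift}) with drift $b+\kappa\dot e/\Delta$. Since $|\dot e_i|\le2$, the
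law $Q'$ of the replay satisfies
\begin{equation}
I(Q')\le\tfrac12\E\int\Big|b+\frac\kappa\Delta\dot e\Big|^2
\le\tfrac12\E\int|b|^2+cN\frac\kappa\Delta .
\label{eq:cost}
\end{equation}
In particular $I(Q')\le cN$, so (\ref{eq:LE}) applies to the replay.

We now use (\ref{eq:D}) twice, with $\zeta=\kappa e_B$ for the record and
$\zeta=-\kappa e_B$ for the replay. Both choices are allowed, since
$2\kappa\le\Lambda$. They give
\begin{align*}
\int_0^u\big[\kappa e_B\cdot s-p_B(\Delta W')+p_B(\Delta w)\big]
&\le D_B(w,s),\\
\int_0^u\big[-\kappa e_B\cdot s'-p_B(\Delta w)+p_B(\Delta W')\big]
&\le D_B(W',s').
\end{align*}
The free energies cancel in the sum, and what remains is a total derivative.
Therefore, for all $u$,
\[
\tfrac12\kappa\,|e_B(u)|^2\le D_B(w,s)+D_B(W',s').
\]
Summing over blocks, we obtain
\begin{equation}
\sum_i\E\|e_i\|^2\le cN\eps/\kappa .
\label{eq:track}
\end{equation}
No uniqueness of the Gibbs state and no bound on the susceptibility has been
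used. This is why the argument applies in a glass phase.

Apply (\ref{eq:gibbs}) to $Q'$, in the form $\ln Z'\ge\E_{Q'}F-I(Q')$. By
(\ref{eq:lip}), (\ref{eq:lag}), (\ref{eq:track}) and the Cauchy-Schwarz
inequality, $\E_{Q'}F$ differs from $\sum_i\E\Psi_i(w_i,\int s_i)$ by at most
$cN(\sqrt{\eps/\kappa}+\eps^2)$. With (\ref{eq:rec1}) and (\ref{eq:cost}) this
gives
\[
\ln Z'\ge\ln Z-cN\big(\sqrt{\eps/\kappa}+\kappa/\Delta+\eps^2\big).
\]
For $\kappa=\frac12\Delta(\eps/\Delta)^{1/3}$ the error is at most
$cN(\eps/\Delta)^{1/3}$. Exchanging the two systems gives the opposite
inequality and completes the proof of (\ref{eq:main}).

It remains to construct good partitions. For the Edwards-Anderson model, let $L$
be the integer part of the smaller of $(\frac18\ln\tau)^{1/(d+1)}$ and
$\ell^{1/(d+2)}$. Cut the box along a grid of cubes of side $L$. Each bond is
cut by exactly one of the $L$ diagonal translates of the grid. For some
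translate, the total $|J|$ of the cut bonds is therefore at most
$\sum|J_{ij}|/L=O(N/L)$. Next, break into single sites every cube with
$\sum_{i,j\in B}|J_{ij}|>L^{d+1}$. The additional cut bonds have total strength
at most
\[
L^{-d-1}\sum_B\Big(\sum_{i,j\in B}|J_{ij}|\Big)^2
\le\frac{2d}L\sum_{ij}J_{ij}^2 .
\]
Condition (\ref{eq:a}) holds because $2L^{d+1}\le\frac14\ln\tau$. Summing
(\ref{eq:ell}) over a spanning tree of a block bounds the left side of
(\ref{eq:b}) by $L^d/\ell\le L^{-2}$. Both expressions in (\ref{eq:c}) are at
most the sum of $|J_{ij}|$ over cut pairs, since $\int\dot h_B\,dt=1$. Thus
$\eps=O(1/L)$, which is (\ref{eq:EA}).

Now let the $J_{ij}$, $i<j$, be independent centered Gaussians with variances
$K(i-j)$, where $\sum_rK(r)<\infty$. This includes the power-law models
\cite{KAS} whenever their energy is extensive without rescaling. Here we assume,
besides (\ref{eq:ell}), that $\int\max_i\dot h_i\,dt$ stays bounded. The
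quantity
\[
k(L)=\sum_rK(r)\min(1,|r|_1/L)
\]
tends to zero as $L\to\infty$. Averaging over all translates shows that some
grid cuts pairs of total variance at most $Nk(L)$. For this grid,
$\sup_\sigma\sum_B|y_B|_1$ is the maximum of the $4^N$ Gaussian variables
$\sum_i\sigma_i'y_i(\sigma)$ with $\sigma,\sigma'\in\{\pm1\}^N$. Each has
variance at most $2Nk(L)$. By the union bound the maximum is $O(N\sqrt{k(L)})$
outside an event of probability $e^{-aN}$, for any prescribed $a$. The same
argument gives $|H_0|=O(N)$, and the Chernoff bound gives $\sum J_{ij}^2=O(N)$.
We then proceed as before, with the exponent $d+1$ replaced by $2d+1$, since a
cube now contains up to $L^{2d}$ couplings. The result is
$\eps=O(\sqrt{k(L)}+1/L)$.

For Gaussian couplings of either kind, (\ref{eq:main}) also holds for the
disorder averages of $Z[h]$ and $Z_{\rm eq}$, up to an additional term of order
$1/N$. Indeed, (\ref{eq:apriori}) is uniform in $J$. The exceptional samples can
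be given probability at most $e^{-(2c_0+1)N}$, and they then change each average
by at most a factor $2$.

We turn to the Goldstone modes. Let $h$ and $h'$ be two sets of clocks with a
common $\eps$-good partition, $\eps\le1$. The partitions constructed above
depend on the clocks only through $\tau$ and $\ell$. Let $S$ be the history of
the {\it unperturbed} aging system, with $\eta=0$, read with $h$. We claim that
the system with clocks $h'$ and amplitude $\Delta=\sqrt\eps$ has a law $Q'$,
coupled to $S$, such that
\begin{equation}
\frac{I(Q')}N\le\frac{\eps^{1/3}}2,\qquad
\frac1N\sum_i\E\|S_i'-S_i\|^2\le c\,\eps^{1/3}.
\label{eq:gold}
\end{equation}
If $h_i'=h_i\circ\theta_i$, this says that the slow part of $\sigma'_i(t)$
reproduces that of $\sigma_i(\theta_i(t))$. The action per spin and the applied
fields both vanish in the limit.

To prove (\ref{eq:gold}), take as the record the unperturbed history $s$
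together with an independent Brownian motion $w$, so that $b=0$. Since $s$ is
independent of $w$, it can be revealed entirely at time zero, and no copies are
needed. The derivation of (\ref{eq:X}) remains valid in zero field, with $Q=P$.
Equation (\ref{eq:Dbound}) then holds with $z=y$. Jensen's inequality gives
$\E\,p_B(\Delta w)\le p_B(0)+\Delta^2|B|/2$, and $\E\,w\cdot\nabla p_B(y_B)=0$
by independence. Hence
\[
\E\,\Gamma_B(\Delta w,y_B)\le\tfrac12\eps|B|+2\,\E|y_B|_1 ,
\]
and (\ref{eq:rec2}) holds. Now apply step iii) with
$\kappa=\frac12\eps^{2/3}$. The first inequality in (\ref{eq:cost}) gives the
bound on the action, and (\ref{eq:track}) and (\ref{eq:lag}) give the bound on
the distance.

Local reparametrizations of the aging history are thus soft, as proposed in
Ref.~\cite{CKCC}. They are not the only soft deformations. The same proof
applies to the reversed history $s(1-u)$. Because $D_B$ is convex in $s$, it
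also applies to the average of two differently reparametrized histories. A
mechanism that singles out reparametrizations among these deformations must
therefore come from terms that vanish in the limit considered here.

The appearance of an equilibrium functional does not contradict aging. Equation
(\ref{eq:main}) controls the values of $N^{-1}\ln Z$, and it need not control
the derivatives where the limit has a cusp. The two-time functions of the aging
state are such derivatives, taken at zero source, and they are free to break the
symmetry. The random field plays the role of the infinitesimal field used to
select an ordered state in statics.

Three cases remain outside the proof. We have not treated $Z[h]$ with $\Delta$
strictly zero, nor quantum dynamics. The Sherrington-Kirkpatrick model violates
(\ref{eq:c}), and because of its metastable states we do not expect its
long-time functional to be $Z_{\rm eq}$ at low temperature. For the
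finite-dimensional models considered here, local reparametrization invariance
follows from detailed balance and the convexity of the free energy, whatever the
nature of the glass phase.

\begin{thebibliography}{99}

\bibitem{MF} H. Sompolinsky, Phys. Rev. Lett. {\bf 47}, 935 (1981);
L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. {\bf 71}, 173 (1993);
J. Phys. A {\bf 27}, 5749 (1994).

\bibitem{Kurchan} J. Kurchan, SciPost Phys. Core {\bf 6}, 001 (2023);
arXiv:2401.03186.

\bibitem{Ghimenti} F. Ghimenti, L. Berthier, J. Kurchan, and F. van Wijland,
Proc. Natl. Acad. Sci. USA {\bf 123}, e2520818123 (2026).

\bibitem{CKCC} C. Chamon, M. P. Kennett, H. E. Castillo, and L. F. Cugliandolo,
Phys. Rev. Lett. {\bf 89}, 217201 (2002).

\bibitem{hetero} H. E. Castillo {\it et al.}, Phys. Rev. B {\bf 68}, 134442
(2003); C. Chamon and L. F. Cugliandolo, J. Stat. Mech. P07022 (2007).

\bibitem{Castillo} H. E. Castillo, Phys. Rev. B {\bf 78}, 214430 (2008).

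\bibitem{MC} G. A. Mavimbela and H. E. Castillo, J. Stat. Mech. P05017 (2011).

\bibitem{Holley} R. Holley, Commun. Math. Phys. {\bf 23}, 87 (1971).

\bibitem{FMPP} S. Franz, M. M\'ezard, G. Parisi, and L. Peliti,
Phys. Rev. Lett. {\bf 81}, 1758 (1998); J. Stat. Phys. {\bf 97}, 459 (1999).

\bibitem{KOV} C. Kipnis, S. Olla, and S. R. S. Varadhan,
Commun. Pure Appl. Math. {\bf 42}, 115 (1989).

\bibitem{control} E. J. Davison, IEEE Trans. Autom. Control {\bf 21}, 35 (1976).
The estimate of the accumulated error is also close to that of D. Blackwell,
Pacific J. Math. {\bf 6}, 1 (1956).

\bibitem{slow} H. Horner, Z. Phys. B {\bf 86}, 291 (1992); P. Contucci,
F. Corberi, J. Kurchan, and E. Mingione, SciPost Phys. {\bf 10}, 113 (2021).

\bibitem{Follmer} H. F\"ollmer, in {\it Stochastic Differential Systems},
Lecture Notes in Control and Information Sciences {\bf 69} (Springer, 1985),
p.~156; J. Lehec, Ann. Inst. H. Poincar\'e Probab. Stat. {\bf 49}, 885 (2013).

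\bibitem{HS} R. Holley and D. Stroock, J. Stat. Phys. {\bf 46}, 1159 (1987).

\bibitem{KAS} G. Kotliar, P. W. Anderson, and D. L. Stein,
Phys. Rev. B {\bf 27}, 602 (1983).

\end{thebibliography}
\end{document}
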